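\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\def\var{\varepsilon}
\def\cS{\mathcal S}\def\cN{\mathcal N}\def\cP{\mathcal P}
\def\cA{\mathcal A}\def\cB{\mathcal B}
\def\bR{\mathbb R}\def\bC{\mathbb C}\def\bS{\mathbb S}
\def\dist{\operatorname{dist}}
\def\el{e^{\rm el}}\def\eb{e^{\rm b}}

\begin{document}
\title{Disclination Lines and Boojums in Thin Nematic Films and Shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study minimizers of the three-dimensional Landau--de Gennes energy in a film
of thickness $h$ with planar anchoring, as $h$ and the correlation length
$\var\le h$ tend to zero. For all elastic constants in the range of Bauman, Park
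and Phillips, the limiting texture has defects of degree $\frac12$ or $1$,
placed at a minimum of a renormalized energy. Thin films have only half-integer
defects. In thicker films these combine in pairs. With one elastic constant the
change occurs at $h\sim\sqrt\var$, and we find the energy up to $o(1)$ across
it. In a spherical shell the ground state has four half-integer defects at the
vertices of a regular tetrahedron below a critical value of $h^2/\var$, two
antipodal defects above it, and never three defects. This proves predictions of
Lubensky--Prost, Nelson and Vitelli--Nelson.
\end{abstract}

\section{Introduction}

We consider a nematic liquid crystal filling the film $\Omega\times(0,h)$, where
$\Omega\subset\bR^2$ is smooth, bounded and simply connected. Its state is a map
$Q=Q(x,z)$ into the space $\cS$ of symmetric traceless $3\times3$ matrices. The
Landau--de Gennes energy per unit thickness is
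\begin{align*}
F(Q)&=\frac1h\int_{\Omega\times(0,h)}\big[f_e(\nabla Q)+\var^{-2}f_b(Q)\big],\\
f_e&=\frac{L_1}2Q_{ij,k}Q_{ij,k}+\frac{L_2}2Q_{ij,j}Q_{ik,k}
+\frac{L_3}2Q_{ij,k}Q_{ik,j}.
\end{align*}
We write $L=L_2+L_3$ and assume $L_1>0$ and $L_1+L>0$. The bulk density $f_b$
vanishes on $\cN=\{s(n\otimes n-\frac13I):n\in\bS^2\}$, where $s>0$. Let
$\cS_0=\{Q\in\cS:Q_{13}=Q_{23}=0\}$, and for $u=u_1+iu_2\in\bC$ put
\[
P(u)=\frac s2\begin{bmatrix}u_1&u_2&0\\u_2&-u_1&0\\0&0&0\end{bmatrix}
+\frac s6\operatorname{diag}(1,1,-2).
\]
Then $P(e^{2i\theta})$ is the state in $\cN$ with director
$(\cos\theta,\sin\theta,0)$. These states form a circle $\Gamma$.

On the side of the film we prescribe $Q=P(g)$, where $g:\partial\Omega\to\bS^1$
is smooth and has degree $k\ge1$. The boundary director thus has degree $k/2$.
On the two faces we require $Q\in\cP$, where $\cP$ is either of the affine spaces
\begin{equation}\label{anch}
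\text{(a)}\quad\cP=\cS_0,\qquad\qquad
\text{(b)}\quad\cP=P(\bC)=\{Q:Qe_3=-\tfrac s3e_3\}.
\end{equation}
Condition (a) is the surface treatment described in \cite{BPP}, and (b) is strong
planar anchoring. Let $\cA$ be the class of $W^{1,2}$ maps with these boundary
values.

Bauman, Park and Phillips \cite{BPP} modeled the film by maps that are
independent of $z$ and take values in $\cS_0$. They proved that minimizers of
that model develop exactly $k$ defects of degree $\frac12$ as $\var\to0$. We ask
whether the three-dimensional film does the same. It has another option. Around a
defect of degree $1$ the director can turn out of the plane within a distance of
order $h$, leaving only a point singularity, or boojum, on each face. In the
units chosen below this costs about $4\pi\log(1/h)$, whereas two planar
disclination lines cost about $2\pi\log(1/\var)$. Estimates of this kind are
familiar in the physics of films \cite{Ch} and shells \cite{VN}. They suggest a
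transition at $h\sim\sqrt\var$. We prove that it occurs when $L=0$, and that the
exponent changes when $L>0$.

\subsection{Definitions and Structural Assumptions}

We assume that $f_b$ is smooth, invariant under $O(3)$, and satisfies
\begin{equation}\label{fb}
c(d^2+d^4)\le f_b(Q)\le C(d^2+d^4),\qquad d=\dist(Q,\cN).
\end{equation}
This holds for the usual quartic potential below the nematic transition
temperature.

The expression $Q_{ij,k}Q_{ik,j}-Q_{ij,j}Q_{ik,k}$ is the divergence of
$Q_{ij}Q_{ik,j}-Q_{ik}Q_{ij,j}$. The normal component of this field involves only
tangential derivatives, and it vanishes on the faces. So the integral of the
expression is constant on $\cA$. As in \cite{BPP}, we may therefore change $F$ by
a constant and take
\[
f_e=\tfrac{L_1}2|\nabla Q|^2+\tfrac L2|\operatorname{div}Q|^2\ \ (L\ge0),\qquad
f_e=\tfrac{L_1+L}2|\nabla Q|^2-\tfrac L2|\operatorname{curl}Q|^2\ \ (L<0).
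\]
Minimizers exist by the direct method. We multiply $F$ by a constant so that
$(2L_1+L)s^2=4$, and set
\[
c_-=\frac{2\min\{L_1,L_1+L\}}{2L_1+L},\qquad
c_+=\min\Big\{1,\frac{4L_1+L}{4L_1+2L}\Big\}.
\]
Then
\begin{equation}\label{norm}
f_e(\nabla Q)\ge c_-s^{-2}|\nabla Q|^2,\qquad
f_e(\nabla P(v))=\tfrac12|\nabla v|^2\quad\text{for }v=v(x)\in\bS^1.
\end{equation}
If $L=0$, then $c_\pm=1$ and $f_e=s^{-2}|\nabla Q|^2$.

A \emph{configuration} $(a,m)$ consists of distinct points $a_i\in\Omega$ and
integers $m_i\in\{1,2\}$ with $\sum m_i=k$. Its canonical map is
\[
v_{a,m}=e^{i\phi}\prod_i\Big(\frac{x-a_i}{|x-a_i|}\Big)^{m_i},
\]
where $\phi$ is harmonic and $v_{a,m}=g$ on $\partial\Omega$. The director of
$P(v_{a,m})$ has degree $m_i/2$ about $a_i$. With
$\Omega_\rho=\Omega\setminus\bigcup B_\rho(a_i)$, the renormalized energy of
\cite{BBH} is
\[
W(a,m)=\lim_{\rho\to0}\Big[\frac12\int_{\Omega_\rho}|\nabla v_{a,m}|^2
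-\pi\sum m_i^2\log\frac1\rho\Big].
\]

Let $\vartheta$ denote the polar angle. For $m\in\mathbb Z$ and $0<\tau\le1\le R$,
let $I_m(R,\tau)$ be the minimum of
$\int_{B_R\times(0,1)}[f_e+\tau^{-2}f_b]$ over maps that lie in $\cP$ on the
faces and equal $P(e^{i(m\vartheta+\beta)})$ on the side, for some constant
$\beta$. Put
\begin{gather*}
\ell=\log\frac1h,\qquad\tau=\frac\var h,\qquad
\kappa_m=I_m(h^{-1/6},\tau)-\pi m^2\log h^{-1/6},\\
E(a,m)=\sum_i(\pi m_i^2\ell+\kappa_{m_i})+W(a,m).
\end{gather*}
All limits are taken along a sequence with
\begin{equation}\label{reg}
h\to0,\qquad\var\le h,\qquad\text{and, if $k$ is odd, $\var\ge h^A$ for a fixed $A$.}
\end{equation}

\subsection{Main Results}

\begin{thmA}
Assume \eqref{reg} and let $Q$ minimize $F$ in $\cA$. Along a subsequence there
is a configuration $(a,m)$ such that, for $Q_*=P(v_{a,m})$ and every $\rho>0$,
\begin{equation}\label{conv}
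\frac1h\int_{\Omega\times(0,h)}|Q-Q_*|^2
+\frac1h\int_{\Omega_\rho\times(0,h)}|\nabla(Q-Q_*)|^2\to0 .
\end{equation}
The points $a$ minimize $W(\cdot,m)$, and
\begin{equation}\label{exp}
F(Q)=E(a,m)+o(1)=\inf E+o(1),
\end{equation}
where the infimum is over all configurations. Moreover:
\begin{enumerate}
\item[(i)] if $h\le\var^\alpha$ for some $\alpha>c_+/(1+c_+)$, there are $k$
defects, all of degree $\frac12$;
\item[(ii)] if $h\ge\var^\alpha$ for some $\alpha<c_-/(1+c_-)$, there are
$\lfloor k/2\rfloor$ defects of degree $1$ and at most one of degree $\frac12$.
\end{enumerate}
\end{thmA}

Thus the texture found in \cite{BPP} is correct for films much thicker than the
correlation length, but it fails beyond a power of $\var$ when $k\ge2$. For $L>0$
we have $c_+<1$, and lines survive in films thicker than $\sqrt\var$. For $L\ne0$
we only locate the transition between two exponents. For $L=0$ we find it
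exactly. Let $w_n$ be the infimum of $W$ over configurations with $n$ defects of
degree $1$.

\begin{thmB}
Let $L=0$. There are constants $\gamma_1,\gamma_2$, depending only on $f_b$ and
$\cP$, with the following properties. Suppose that
\[
\Delta:=2\pi\log\frac{h^2}\var+2\gamma_1-\gamma_2\to\Delta_\infty\in[-\infty,\infty].
\]
Then the number $n$ of defects of degree $1$ in Theorem A minimizes
$w_n-n\Delta_\infty$ over $0\le n\le k/2$. This means $n=0$ if
$\Delta_\infty=-\infty$, and $n=\lfloor k/2\rfloor$ if $\Delta_\infty=\infty$. If
also $\var/h\to0$, then
\begin{equation}\label{expB}
F(Q)=(k-2n)\Big(\pi\log\frac1\var+\gamma_1\Big)
+n\Big(4\pi\log\frac1h+\gamma_2\Big)+w_n+o(1),
\end{equation}
and, as measures on $\overline\Omega$,
\begin{equation}\label{bulk}
\frac1h\int_0^h\var^{-2}f_b(Q)\,dz\rightharpoonup\frac\pi2\sum_{m_i=1}\delta_{a_i}.
\end{equation}
\end{thmB}

So each half-integer defect carries the bulk energy of one line crossing the
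film, and the integer defects carry none.

Our last result concerns the shell $\{y\in\bR^3:1<|y|<1+h\}$, with the energy
$\frac1h\int[s^{-2}|\nabla Q|^2+\var^{-2}f_b(Q)]$ and the anchoring
$Q\nu=-\frac s3\nu$ on both spheres, where $\nu=y/|y|$. Take $\gamma_1,\gamma_2$
from Theorem B with anchoring (b), and set
\[
\Lambda_*=\sqrt{\tfrac{32}{27}}\;e^{(\gamma_2-2\gamma_1)/2\pi}.
\]

\begin{thmC}
Let $h\to0$ and $\var\le h$. Along a subsequence, minimizers in the shell
converge as in \eqref{conv} to a uniaxial field with director tangent to
$\bS^2$. This field has either
\begin{enumerate}
\item[(i)] four defects of degree $\frac12$ at the vertices of a regular
tetrahedron, or
\item[(ii)] two antipodal defects of degree $1$.
\end{enumerate}
Case (i) holds if $\limsup h^2/\var<\Lambda_*$, and case (ii) holds if
$\liminf h^2/\var>\Lambda_*$. If $\var/h\to0$, then \eqref{bulk} holds on $\bS^2$.
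\end{thmC}

Lubensky and Prost \cite{LP} found the tetrahedral texture in a surface model,
and Nelson \cite{N} proposed using it to build tetravalent colloids. Vitelli and
Nelson \cite{VN} predicted the crossover to two pairs of boojums by a variational
ansatz. Shells with two, three and four defects have been observed \cite{FN}.
Koning et al.\ \cite{K} found the best arrangement of three defects and compared
the three energies by similar estimates. Theorem C derives the transition from
the three-dimensional theory, and shows that three defects are never the ground
state of a thin concentric shell.

The rigorous results known to us treat one type of defect at a time. Planar
Landau--de Gennes minimizers are studied in \cite{BPP,GM,C1,MRV}, lines in a fixed
three-dimensional domain in \cite{C2}, and boojums in \cite{TY}. Thin-film limits
are derived in \cite{GMS} for fixed $\var$, and in \cite{No} for $\var\to0$ at the
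energy scale of interfaces. Closest to our work, Canevari and Segatti \cite{CS}
obtain integer defects from the Oseen--Frank energy of a thin slab. Their unit
vector model does not allow half-integer lines. Vector fields on surfaces are
treated in \cite{IJ}.

We use the growing discs of Sandier \cite{S} and Jerrard \cite{J}, and core
problems in the manner of \cite{BBH}. The main new difficulty is that the energy
inside a core of width $h$ is unbounded and depends on the parity of the degree.
At the transition it is as large as the energy outside the core. We make the disc
construction record this parity, and cut the cores out with an error $o(1)$.

Section 2 contains local estimates for the film energy. Theorem A is proved in
Section 3. In Section 4 we evaluate the core energies and prove Theorem B.
Section 5 treats the shell.

\section{The Landau--de Gennes Energy of a Film}

Throughout, $\var\le h$. A map is \emph{admissible} over $U\subset\bR^2$ if it is
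in $W^{1,2}(U\times(0,h);\cS)$ and lies in $\cP$ on the faces. We write
$\langle\cdot\rangle$ for the mean over $z\in(0,h)$ and set
\[
\el=\langle f_e(\nabla Q)\rangle,\qquad\eb=\langle\var^{-2}f_b(Q)\rangle,\qquad
e=\el+\eb,\qquad F(Q;U)=\int_Ue .
\]
Let $\bar Q(x)$ be the orthogonal projection of $\langle Q\rangle$ onto $\cS_0$.
Let $Z=\cN\cap\cP$. This set is $\Gamma$ in case (b), and $\Gamma$ together with
the point $s(e_3\otimes e_3-\frac13I)$ in case (a). A nearest point of $\cN$ to a
matrix $q$ is given by a leading eigenvector of $q$. Hence each $q\in\cP$ has a
nearest point in $Z$. We denote by $\Pi$ the nearest point projection, which is
smooth near $\cN$.

\begin{lemma}\label{avg}
For admissible $Q$ we have $f_e(\nabla\bar Q)\le\el$ and
\begin{equation}\label{poinc}
\langle|Q-\bar Q|^2\rangle+\dist^2(\bar Q,Z)
\le Ch^2\langle|\partial_zQ|^2+\var^{-2}f_b(Q)\rangle .
\end{equation}
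If $Q'=Q'(x)$ is $\cS_0$-valued, the bilinear form of $f_e$ satisfies
$\langle f_e(\nabla Q,\nabla Q')\rangle=f_e(\nabla\bar Q,\nabla Q')$.
\end{lemma}

\begin{proof}
Call $Q_{ij,k}$ even or odd according to the number of indices equal to $3$. Since
$f_e$ is invariant under reflection in the plane, the even and odd parts are
orthogonal for $f_e$. The even part of $\langle\nabla Q\rangle$ is $\nabla\bar Q$,
because $\langle Q_{13,3}\rangle=\langle Q_{23,3}\rangle=0$. This gives the last
assertion and, by convexity, the first. Let $q$ be the projection of
$\langle Q\rangle$ onto $\cP$. Poincar\'e's inequality and the anchoring give
$\langle|Q-q|^2\rangle\le Ch^2\langle|\partial_zQ|^2\rangle$. The same bound holds
for $|\bar Q-q|^2$. Now use $\dist(q,Z)=\dist(q,\cN)$ and \eqref{fb}.
\end{proof}

We need one result on the planar problem \cite{GM,C1,MRV}. If a smooth loop
$\partial B_1\to\cN$ is not contractible, then every $\cS$-valued extension
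satisfies
\begin{equation}\label{2d}
\int_{B_1}\big[s^{-2}|\nabla Q|^2+\delta^{-2}f_b(Q)\big]\ge\pi\log\frac1\delta-C
\qquad(\delta>0),
\end{equation}
where $C$ depends on the loop and on $f_b$. The loop $P(e^{im\vartheta})$ is
contractible exactly when $m$ is even.

\begin{lemma}\label{cell}
Let $0<\tau\le1\le R\le R'$. Then
\begin{enumerate}
\item[(i)] $I_m(R',\tau)\le I_m(R,\tau)+\pi m^2\log(R'/R)$;
\item[(ii)] $I_m(1,\tau)\le Cm^2$ for even $m$;
\item[(iii)] $I_1(8R,\tau)\le I_m(R,\tau)+Cm^2(1+\log R)$ for odd $m$;
\item[(iv)] $I_m(R,\tau)\ge c_-\pi\log(R/\tau)-C(m)$ for odd $m$;
\item[(v)] $I_1(1,\tau)\le(c_++\delta)\pi\log(1/\tau)+C(\delta)$ for every $\delta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), extend by $P(e^{i(m\vartheta+\beta)})$. For (ii), use the $\cN$-valued
map whose director is parallel to
\[
\big(|x|e^{im\vartheta/2},\ z(1-z)(1-|x|)\big)\in\bC\times\bR .
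\]
Its energy density is at most $Cm^2/(|x|^2+z^2(1-z)^2)$, which is integrable. For
(iii), place minimizers for $I_m(R,\tau)$ and $I_{1-m}(R,\tau)$ on the discs
$B_R(\pm3Re_1)$. Join them in $B_{8R}$ by a $\Gamma$-valued map of energy $Cm^2$,
and apply (i) and (ii) to the second disc. Part (iv) follows from \eqref{norm} and
\eqref{2d} on each horizontal slice.

For (v) let $w=x/\max\{|x|,\tau\}$. If $L\le0$, use $P(w)$. If $L>0$, use
$OP(w)O^t$, where $O$ is a smooth $SO(3)$-valued map. We take $O=I$ on the
boundary of the cylinder, and $O$ equal to the rotation by $\pi/2$ about $e_1$ on
$B_{1/2}\times(\delta,1-\delta)$. In the latter region, for $|x|>\tau$, the
director turns in the $(e_1,e_3)$ plane with angle $\theta=\vartheta/2$. The
elastic density is $L_1s^2|\nabla\theta|^2+\frac L2s^2(\partial_1\theta)^2$. Its
angular mean is $c_+$ times the planar value. The two end layers contribute at
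most $C\delta\log(1/\tau)+C(\delta)$, and all other terms are bounded.
\end{proof}

The competitor in (v) is a twist disclination, whose lower energy goes back to
\cite{AD}. The next lemma compares an arbitrary map with the core problem. It uses
the averaging method of Schoen and Uhlenbeck \cite{SU}.

\begin{lemma}\label{glue}
There is $\eta>0$ with the following property. Let $Q$ be admissible over a disc
$B$ of radius $r\ge h$, with admissible $W^{1,2}$ trace on
$\partial B\times(0,h)$. Set $X=r\int_{\partial B}e$. Assume that $hX/r\le\eta$
and that $\dist(\bar Q,\Gamma)\le\eta$ on $\partial B$. Write $\Pi\bar Q=P(w)$ on
$\partial B$, and let $m=\deg w$.
\begin{enumerate}
\item[(i)] We have $m^2\le CX$ and $I_m(4r/h,\tau)\le F(Q;B)+CX$.
\item[(ii)] Suppose that $h/r\to0$, $X$ stays bounded, $m$ is fixed, and
$\inf_\beta\sup_{\partial B}|w-e^{i(m\vartheta+\beta)}|\to0$. Then, uniformly in
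$\tau\le1$,
\[
I_m(2r/h,\tau)\le F(Q;B)+\pi m^2\log2+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Scale so that $h=1$, and put $\delta=X/r$. Use arclength $\sigma$ and height $z$
on the cylinder $\partial B\times(0,1)$. Extend $Q$ to be $2$-periodic in $z$ by
the orthogonal reflection of $\cS$ across $\cP$. For $0<t\le1$ let
$U_t(\sigma,z)$ be the mean of $Q$ over the square of side $2t$ centered at
$(\sigma,z)$. Then $U_t\in\cP$ at $z=0,1$, and $U_1$ is independent of $z$. In
norms over the cylinder,
\[
\|\nabla U_t\|_2^2+\|\partial_tU_t\|_2^2\le C\delta,\qquad
\|U_t-Q\|_2^2\le Ct^2\delta,\qquad\|U_t-Q\|_4^4\le Ct^2\delta^2 .
\]
The last bound follows from the first two by Ladyzhenskaya's inequality. By
\eqref{fb}, $\tau^{-2}\int f_b(U_t)\le C\delta$ for $t\le\tau$.

At least half of each square lies in $\{0<z<1\}$. Poincar\'e's inequality on the
square and \eqref{fb} on that half give
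\[
\dist(U_t,\cN)\le C(1+\tau/t)\,\delta^{1/2}.
\]
Hence $\Pi U_t$ is defined for $t\ge\tau/2$ if $\eta$ is small. Let $\chi(t)$
increase linearly from $0$ at $\tau/2$ to $1$ at $\tau$, and be constant
otherwise. On the cylinder of radius $r+t$ put
\[
V=U_t+\chi(t)(\Pi U_t-U_t).
\]
Since $\Pi$ maps points of $\cP$ near $\cN$ into $\cP$, this is an admissible
extension of $Q$. Its bulk energy vanishes for $t\ge\tau$, and the term containing
$\chi'$ is controlled by $\tau^{-2}f_b(U_t)$. So the collar $0<t<1$ has energy at
most $C\delta$.

The trace inequality on a square gives $|U_1-\bar Q|\le C\delta^{1/2}$. Therefore
the outer trace of $V$ is $P(w')$, where $w'$ is $\bS^1$-valued and
$|w'-w|\le C\delta^{1/2}$. Write $w'=e^{i(m\vartheta+\psi)}$. Then
\[
2\pi m^2+\int_0^{2\pi}|\psi'|^2d\vartheta\le CX .
\]
Interpolating $\psi$ linearly to its mean between the radii $r+1$ and $4r$ proves
(i). In case (ii), $\psi$ minus its mean is bounded in $W^{1,2}$ and tends to zero
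uniformly. It thus tends to zero in $H^{1/2}$. It can then be cut off between the
radii $r+1$ and $2r$ with Dirichlet energy $o(1)$, and (ii) follows from
\eqref{norm}.
\end{proof}

We next replace $Q$ by a circle-valued map outside a few discs. Fix
$\lambda\ge h$ and a small $\mu>0$. Let $\zeta_\lambda$ be a standard mollifier
supported in $B_\lambda$, and put $\omega(x)=\int_{B_{2\lambda}(x)}e$. Choose a
maximal family of disjoint discs $B_{2\lambda}(x_j)$, $1\le j\le N$, with
$\omega(x_j)>\mu$. The discs $B_{4\lambda}(x_j)$ cover $\{\omega>\mu\}$. Whenever
two of their closures meet, replace them by a disc containing both, whose radius
is the sum of their radii. We obtain a family $\cB(0)$ of disjoint closed discs.
Each has radius at least $\lambda$. Their total radius is $4\lambda N$, and they
contain energy at least $\mu N$.

\begin{lemma}\label{coarse}
Let $U$ be a domain containing the discs of $\cB(0)$, and let $G$ be the
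complement in $U$ of their interiors. Suppose that $Q$ is admissible over the
$2\lambda$-neighborhood of $U$, and that $\bar Q$ is $\Gamma$-valued on
$B_{2\lambda}(x)$ for some $x\in G$. If $\mu$ is small, there is a smooth map
$v:G\to\bS^1$ with
\begin{gather}
|\bar Q*\zeta_\lambda-P(v)|\le C\mu^{1/2},\label{c1}\\
\tfrac12|\nabla v|^2\le\el*\zeta_\lambda
+C(h/\lambda+\mu^{1/2})\lambda^{-2}\omega .\label{c2}
\end{gather}
On almost every circle $\partial B\subset G$ of radius at least $\lambda$,
\begin{equation}\label{c3}
|\bar Q-P(v)|\le C\Big(\mu+\lambda\int_{\partial B}e\Big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\tilde Q=\bar Q*\zeta_\lambda$ and $x\in G$, and write $\omega=\omega(x)$. By
Poincar\'e's inequality and \eqref{poinc},
\[
\lambda^{-2}\int_{B_{2\lambda}(x)}|\bar Q-\tilde Q(x)|^2\le C\omega,\qquad
\lambda^{-2}\int_{B_{2\lambda}(x)}\dist^2(\bar Q,Z)\le C(h/\lambda)^2\omega .
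\]
So $\dist(\tilde Q(x),Z)\le C\omega^{1/2}$. Since $G$ is connected, $\tilde Q$
stays near the component $\Gamma$. Define $v$ by $V=\Pi\tilde Q=P(v)$. This gives
\eqref{c1}.

Let $\pi^\perp$ be the projection onto the normal space of $\Gamma$ at $V(x)$. For
every $q\in Z$ we have $|\pi^\perp(q-V(x))|\le C|q-V(x)|^2$. Hence the mean of
$|\pi^\perp(\bar Q-V(x))|$ over $B_{2\lambda}(x)$ is at most
$C(h/\lambda+\mu^{1/2})\omega^{1/2}$. From
$\nabla\tilde Q(x)=\int\nabla\zeta_\lambda(x-y)(\bar Q(y)-V(x))\,dy$ we get
\[
|\nabla\tilde Q|\le C\lambda^{-1}\omega^{1/2},\qquad
|\pi^\perp\nabla\tilde Q|\le C(h/\lambda+\mu^{1/2})\lambda^{-1}\omega^{1/2}.
\]
On $\cS_0$ we have $D\Pi(\tilde Q)=I-\pi^\perp+O(\mu^{1/2})$, so the second bound
also holds for $|\nabla V-\nabla\tilde Q|$. Lemma \ref{avg} and convexity give
$f_e(\nabla\tilde Q)\le\el*\zeta_\lambda$. With \eqref{norm} this proves
\eqref{c2}.

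For \eqref{c3}, take an arc of length $\lambda$ centered at $x\in\partial B$. The
oscillation of $\bar Q$ on the arc is at most $C(\lambda\int_{\partial B}e)^{1/2}$.
By the trace inequality, its mean on the arc is within $C\omega^{1/2}$ of
$\tilde Q(x)$.
\end{proof}

Finally we recall the growth process of \cite{S,J}; see \cite[Chapter 4]{SS}.
Dilate all discs about their centers at the rate $\dot r=r$, and merge them as
above when they touch. This gives families $\cB(t)$ of disjoint closed discs,
whose total radius is $e^t$ times the initial one. For $f\ge0$,
\begin{equation}\label{sweep}
\int_{t}^{t'}\sum_{B\in\cB(t'')}r_B\int_{\partial B}f\;dt''
\le\int_{\bigcup\cB(t')\setminus\bigcup\cB(t)}f .
\end{equation}
If a disc of $\cB(t)$ contains $B_\rho(x)$, then a disc of $\cB(t')$ contains
$B_{\rho e^{t'-t}}(x)$. Let $m_B=\deg(v,\partial B)$. Degrees add when discs
merge. So the number of discs of odd degree cannot increase, and neither can the
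number of nonzero degree. By the Cauchy--Schwarz inequality,
\begin{equation}\label{circ}
r_B\int_{\partial B}\tfrac12|\nabla v|^2\ge\pi m_B^2 .
\end{equation}

\section{The Asymptotic Problem}

We assume \eqref{reg}. We prove Theorem A for any sequence with
$F(Q)\le\min_{\cA}F+o(1)$, since this will be needed for the shell.

\begin{lemma}\label{upper}
For a fixed configuration $(b,m)$ and any $R_i\in[1,h^{-1/2}]$,
\[
\min_{\cA}F\le\sum_i\Big[I_{m_i}(R_i,\tau)+\pi m_i^2\log\frac1{hR_i}\Big]
+W(b,m)+o(1).
\]
In particular $\min F\le E(b,m)+o(1)$ and $\min F\le C\ell$.
\end{lemma}

\begin{proof}
Near $b_i$ we have $v_{b,m}=e^{i(m_i\vartheta+\beta_i+\chi_i)}$, where $\chi_i$ is
Lipschitz and $\chi_i(b_i)=0$. Cut off $\chi_i$ between the radii $2h^{1/4}$ and
$h^{1/4}$. Between the radii $h^{1/4}$ and $h^{1/2}$, interpolate the constant
phase linearly in $\log|x-b_i|$, from $\beta_i$ to the phase of a minimizer for
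$I_{m_i}(R_i,\tau)$. These changes cost $o(1)$. Insert the rescaled minimizer over
$B_{hR_i}(b_i)$. The bound $C\ell$ follows from Lemma \ref{cell}(ii),(v), using at
most one $m_i=1$.
\end{proof}

Fix a smooth simply connected domain $\Omega'\supset\overline\Omega$. Extend $g$
to a smooth $\bS^1$-valued map on a neighborhood of
$\overline{\Omega'}\setminus\Omega$, and extend $Q$ by $P(g)$. We apply Lemma
\ref{coarse} in $\Omega'$ with
\[
\lambda=h\ell^2,\qquad\mu=\ell^{-4}.
\]
Then $N\le C\ell^5$. Every disc of $\cB(t)$ meets the $2\lambda$-neighborhood of
$\Omega$ and has radius at least $\lambda e^t$. The total radius is at most
$Ch\ell^7e^t$. We stop at the time $t_1=\ell-O(\log\ell)$ when it equals $1/\ell$.
The degrees $m_B$ sum to $k$. We write $U^\lambda$ for the
$\lambda$-neighborhood of a set $U$.

\begin{lemma}\label{main}
Along a subsequence there are fixed integers $m_i\in\{1,2\}$ with sum $k$, discs
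$B_i=B_{r_i}(a_i^h)$ with $r_i\le h^{9/10-o(1)}$, and maps
$v\in W^{1,2}(\Omega'\setminus\bigcup B_i;\bS^1)$ of degree $m_i$ on
$\partial B_i$, such that $|a_i^h-a_j^h|\ge h^{o(1)}$ for $i\ne j$ and
\begin{gather}
F(Q;B_i)\ge\pi m_i^2\log(r_i/h)+\kappa_{m_i}-o(1),\label{in}\\
\frac12\int_{U\setminus\bigcup B_i}|\nabla v|^2
\le\int_{U^\lambda\setminus\bigcup B_i}\el+o(1)
\quad\text{for all open }U\subset\Omega',\label{out}\\
\int_{\Omega'\setminus\bigcup B_i}\langle|Q-P(v)|^2\rangle\to0.\label{L2}
\end{gather}
The $m_i$ satisfy assertions (i) and (ii) of Theorem A.
\end{lemma}

\begin{proof}
For $B\in\cB(t)$ put
\[
X_B=r_B\int_{\partial B}(e+\lambda^{-2}\omega),\qquad
Y_B=r_B\int_{\partial B}\tfrac12|\nabla v|^2,
\]
and let $X(t)$ and $Y(t)$ be their sums over $\cB(t)$. By \eqref{sweep},
$\int_0^{t_1}X\,dt\le C\ell$.

\emph{Step 1: separating the discs from their exterior.} Consider a time
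$t\ge\ell^{1/2}$ with $X(t)\le C\ell$. By \eqref{c3}, $\bar Q-P(v)\to0$ uniformly
on each $\partial B$. So Lemma \ref{glue} applies to $B$ with $m=m_B$. Every point
within $\lambda$ of $\partial B$ is within $2\lambda$ of all points of an arc of
length $\lambda$. Hence the energy in this layer is at most
$C\lambda^{-1}\int_{\partial B}\omega\le Ce^{-t}X_B$. The last term in \eqref{c2}
has integral $O(1/\ell)$. Integrating \eqref{c2}, we find
\begin{equation}\label{sep}
\frac12\int_{U\setminus\bigcup\cB(t)}|\nabla v|^2
\le\int_{U^\lambda\setminus\bigcup\cB(t)}\el+o(1).
\end{equation}

\emph{Step 2: the cost of an odd disc.} Since $\int tX(t)\,dt/t\le C\ell$, there is
$t_0\in[\ell^{1/2},\ell^{3/4}]$ with $t_0X(t_0)\le C\ell/\log\ell$. Set
\[
J=I_1(e^{3t_0},\tau).
\]
Let $B\in\cB(t_0)$ have odd degree. Then $1\le m_B^2\le CX_B$ and
$32r_B/h\le e^{3t_0}$. Lemma \ref{glue}(i) and Lemma \ref{cell}(iii),(i) give
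\[
F(Q;B)\ge J-Ct_0X_B .
\]
Let $n_0$ be the number of odd discs at time $t_0$. Sum over them and use
\eqref{sep} and \eqref{sweep}. This gives
\begin{equation}\label{lead}
F(Q)\ge n_0J+\int_{t_0}^{t_1}Y\,dt-o(\ell).
\end{equation}
On the other hand, Lemma \ref{upper} gives $F(Q)\le\Phi+C$, where
\[
\Phi=\min\{n_1(\pi\ell+J)+4\pi n_2\ell:\ n_1,n_2\in\mathbb Z_{\ge0},\ n_1+2n_2=k\}
\le C\ell .
\]

\emph{Step 3: the degrees.} To a list of integers with sum $k$ assign the cost
\[
\pi\ell\sum m^2+J\,\#\{m\text{ odd}\}.
\]
If some $m$ is negative, combine it with a positive entry. If some $m\ge3$, split
it into $2$ and $m-2$. Each operation lowers $\sum m^2$ by at least $2$, and
neither increases the number of odd entries. So every list costs at least $\Phi$.
A list with an entry outside $\{0,1,2\}$ costs at least $\Phi+2\pi\ell$.

For $t\ge t_0$ there are at most $n_0$ odd discs. Thus
\[
\Psi(t):=\pi\ell\sum_{B\in\cB(t)}m_B^2+n_0J\ge\Phi .
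\]
We have $t_1-t_0=\ell-o(\ell)$, and $n_0J\le C\ell$ by \eqref{lead}. Comparing
\eqref{lead} with the upper bound therefore gives
\begin{equation}\label{tight}
\int_{t_0}^{t_1}\Big[\sum_{B\in\cB(t)}|Y_B-\pi m_B^2|
+\frac{\Psi(t)-\Phi}\ell\Big]dt=o(\ell).
\end{equation}
Choose $t_2\in[\ell/20,\ell/10]$ at which the integrand is $o(1)$ and
$X(t_2)\le C$. All degrees at time $t_2$ belong to $\{0,1,2\}$. Let $B_i$ be the
discs of nonzero degree, and let $m_i$ be their degrees. We may assume that the
$m_i$ are fixed.

If two of the $B_i$ merge at some time, then $\Psi\ge\Phi+2\pi\ell$ from then on.
By \eqref{tight}, this cannot happen before the time $t_1-o(\ell)$. It follows
that $|a_i^h-a_j^h|\ge\lambda e^{t_1-o(\ell)}=h^{o(1)}$.

The list $(m_i)$ costs at most $\Phi+o(\ell)$. If it contains a $2$, splitting
that entry shows $J\ge\pi\ell-o(\ell)$. If it contains two $1$'s, combining them
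shows $J\le\pi\ell+o(\ell)$. By Lemma \ref{cell}, for every $\delta>0$,
\[
c_-\pi\log(h/\var)-C\le J\le(c_++\delta)\pi\log(h/\var)+o(\ell).
\]
These inequalities prove assertions (i) and (ii) of Theorem A.

\emph{Step 4: the estimates.} At time $t_2$ we have $Y_{B_i}\to\pi m_i^2$. Thus
$v$ is uniformly close to some $e^{i(m_i\vartheta+\beta)}$ on $\partial B_i$. Also
$2r_i/h\le h^{-1/6}$. Lemma \ref{glue}(ii) and Lemma \ref{cell}(i) now give
\eqref{in}.

On a disc of degree zero, extend the phase of $v$ harmonically. This costs at most
$CY_B$, and the sum of these costs is $o(1)$. So \eqref{sep} gives \eqref{out}.
Finally,
\[
\int\langle|Q-\bar Q*\zeta_\lambda|^2\rangle\le C\lambda^2\ell,
\]
the discs have vanishing area, and $\int\langle|Q|^4\rangle\le C$. With \eqref{c1}
this proves \eqref{L2}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Add \eqref{in} and \eqref{out}, and use Lemma \ref{upper} with the same degrees.
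We get
\begin{equation}\label{ren}
\begin{split}
\frac12\int_{\Omega'\setminus\bigcup B_i}|\nabla v|^2
&-\pi\sum m_i^2\log\frac1{r_i}+\int_{\Omega'\setminus\bigcup B_i}\eb\\
&\le F(Q;\Omega')-\sum(\pi m_i^2\ell+\kappa_{m_i})+o(1)\le C .
\end{split}
\end{equation}
Let $d=\min_{i\ne j}|a_i^h-a_j^h|$, with $d=1$ if there is only one point. Enlarge
each $B_i$ concentrically to radius $h^{1/2}$. Then run the growth process until
the total radius is a small fixed constant. Two discs have merged by the time
their radii reach $d$. All degrees are positive, so this raises $\sum m_B^2$ by at
least $2$. By \eqref{circ}, the left side of \eqref{ren} is at least
$2\pi\log(1/d)-C$. Hence $d\ge c$. (The same argument applied to $v_{b,m}$ shows
that $W$ is bounded below.)

Pass to a subsequence with $a_i^h\to a_i\in\overline\Omega$. Subtract from
\eqref{ren} the bound \eqref{circ} on the annuli $r_i<|x-a_i^h|<\rho$. We find that
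a subsequence of $v$ converges weakly in
$W^{1,2}_{loc}(\Omega'\setminus\{a_i\})$. The limit $v_\infty$ has degree $m_i$
about $a_i$, and it equals $g$ outside $\Omega$ by \eqref{L2}. Moreover, for every
small $\rho$,
\begin{equation}\label{lsc}
\frac12\int_{\Omega_\rho}|\nabla v_\infty|^2-\pi\sum m_i^2\log\frac1\rho
\le\liminf\Big[F(Q)-\sum(\pi m_i^2\ell+\kappa_{m_i})\Big]\le C .
\end{equation}
If $a_i\in\partial\Omega$, almost all of the winding on a small circle about $a_i$
takes place on about half of that circle. This nearly doubles the bound
\eqref{circ} and contradicts \eqref{lsc}. Thus $a_i\in\Omega$.

Write $v_\infty=v_{a,m}e^{i\psi}$ with $\psi=0$ on $\partial\Omega$, and expand the
integral in \eqref{lsc}. The cross term reduces to integrals over the circles
$\partial B_\rho(a_i)$. There the normal derivative of the phase of $v_{a,m}$ is
bounded and has mean zero. So the cross term is
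$O(\rho)\|\nabla\psi\|_{L^2(\Omega_\rho)}$. Letting $\rho\to0$, we obtain
\[
F(Q)\ge E(a,m)+\frac12\int_\Omega|\nabla\psi|^2-o(1).
\]
Comparison with Lemma \ref{upper} shows that $\psi=0$, that $a$ minimizes
$W(\cdot,m)$, and that \eqref{exp} holds. It also shows that nothing was lost in
\eqref{ren}. That is,
\begin{equation}\label{slack}
F(Q;B_i)=\pi m_i^2\log(r_i/h)+\kappa_{m_i}+o(1),\qquad
\int_{\Omega\setminus\bigcup B_i}\eb\to0 .
\end{equation}

The $L^2$ convergence in \eqref{conv} follows from \eqref{L2}. By \eqref{in},
\eqref{out} and \eqref{circ},
\[
F(Q;B_\rho(a_i))\ge\pi m_i^2\log(\rho/h)+\kappa_{m_i}-o(1).
\]
Subtracting from \eqref{exp} gives
$\limsup F(Q;\Omega_\rho)\le F(Q_*;\Omega_\rho)+o_\rho(1)$, where $o_\rho(1)\to0$
as $\rho\to0$. In particular $\bar Q\rightharpoonup Q_*$ in
$W^{1,2}(\Omega_\rho)$. By the last part of Lemma \ref{avg},
\[
\limsup\int_{\Omega_\rho}\langle f_e(\nabla(Q-Q_*))\rangle\le o_\rho(1).
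\]
The left side does not decrease as $\rho\downarrow0$, so it vanishes. This proves
\eqref{conv}.
\end{proof}

\section{The Core Energies}

In this section $L=0$. Let $H(M)$ be the minimum of
$\int_{B_M}[s^{-2}|\nabla Q|^2+f_b(Q)]$ over $\cS$-valued maps on the disc $B_M$
with boundary values $P(e^{i\vartheta})$. The function $H(M)-\pi\log M$ is
nonincreasing, and it is bounded below by \eqref{2d}. Let $\gamma_1$ be its limit
as $M\to\infty$.

\begin{proposition}\label{g1}
As $\tau\to0$, $I_1(R,\tau)=\pi\log(R/\tau)+\gamma_1+o(1)$ uniformly in $R\ge1$.
\end{proposition}

\begin{proof}
Slicing gives $I_1(R,\tau)\ge H(R/\tau)\ge\pi\log(R/\tau)+\gamma_1$. Conversely,
fix $M\ge1$. On $B_{M\tau}\times(\tau,1-\tau)$ use a rescaled minimizer for $H(M)$,
independent of $z$. In the two end layers, interpolate linearly in $z$ to
$P(x/\max\{|x|,\tau\})$. This costs $C(M)\tau$. Outside $B_{M\tau}$ use
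$P(e^{i\vartheta})$. Let $\tau\to0$ and then $M\to\infty$.
\end{proof}

Put $D(R,\tau)=I_2(R,\tau)-4\pi\log R$. By Lemma \ref{cell}, $D$ is bounded above
and nonincreasing in $R$. It is also nonincreasing in $\tau$. Hence
\[
\gamma_2=\lim_{M\to\infty}\lim_{\tau\to0}D(M,\tau)\in[-\infty,\infty)
\]
exists. For very large $R$ an integer defect splits into two lines, so the next
result needs an upper bound on $R$.

\begin{proposition}\label{g2}
The constant $\gamma_2$ is finite, and $D(R,\tau)\to\gamma_2$ as $R\to\infty$ with
$R\le\tau^{-1/5}$.
\end{proposition}

\begin{proof}
Monotonicity gives $\limsup D\le\gamma_2$. For the lower bound, take $h=1$ and let
$Q$ minimize $I_2(R,\tau)$. Extend it to the whole plane by
$P(e^{i(2\vartheta+\beta)})$. Apply Lemma \ref{coarse} with $\lambda=1$ and a small
fixed $\mu$. For large $R$, the set $\{\omega>\mu\}$ lies in $B_{R+2}$.

\emph{Step 1: a bound on circles.} Let $\partial B\subset G$ have radius $r\ge1$
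and degree $m\ne0$. Suppose that $m$ is even or that $B\subset B_{4R}$. We claim
that, for almost every such circle,
\begin{equation}\label{four}
r\int_{\partial B}e\ge4\pi-C/r .
\end{equation}
We may assume that the left side is at most $4\pi$ and that $r$ is large. By
\eqref{c3}, Lemma \ref{glue} applies, and $|m|\le C$. If $m$ were odd, Lemmas
\ref{glue}(i) and \ref{cell}(iv) would give
\[
\pi\log(1/\tau)-C\le F(Q;B_{4R})\le4\pi\log R+C\le\tfrac45\pi\log(1/\tau)+C .
\]
This is false for small $\tau$. So $|m|\ge2$, and we may take $m\ge2$.

Let $P(u)$ be the projection of $\bar Q$ onto $P(\bC)$. Write $u=|u|e^{i\varphi}$
on the circle, where $|u|\ge\frac12$. Apply convexity to the horizontal
derivatives, and \eqref{poinc} to the rest of $e$. With $'$ denoting the arclength
derivative, this gives
\begin{equation}\label{GL}
e\ge\tfrac12|u'|^2+c(1-|u|)^2
\ge\frac{2\varphi'}r-\frac2{r^2|u|^2}+c(1-|u|)^2
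\ge\frac{2\varphi'}r-\frac2{r^2}-\frac C{r^4}.
\end{equation}
Integration around the circle proves \eqref{four}.

\emph{Step 2: the core has bounded size.} We have $N\le C\log R$. Grow the discs
until their total radius is $R$, which happens at $t_1=\log(R/4N)$. They remain in
$B_{4R}$. Let $\nu(t)\ge1$ be the number of discs of nonzero degree. By
\eqref{four} and \eqref{sweep},
\[
4\pi\log(4R)+D\ge\mu N+\int_0^{t_1}\nu(t)\,(4\pi-Ce^{-t})_+\,dt .
\]
Since $D\le C$, it follows that $N\le C$ and $D\ge-C$. It also follows that
$\nu(t_*)=1$ for some $t_*\le C$. In particular $\gamma_2$ is finite.

Let $B_{r_*}(a)$ be the disc of nonzero degree at time $t_*$. All discs at that
time have bounded total radius. So for $r>r_*$ outside a set of bounded measure,
the circle $\partial B_r(a)$ lies in $G$ and has degree $2$.

\emph{Step 3: cutting out the core.} Put $q(r)=\int_{\partial B_r(a)}e-4\pi/r$.
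Since $Q$ is explicit outside $B_R$,
\[
F(Q;B_r(a))+\int_r^\infty q=4\pi\log r+D(R,\tau).
\]
By \eqref{four} and Step 2, $\int_r^\infty q_-\le C/r$ for $r\ge r_*$. Taking
$r=r_*$ shows that $\int_{r_*}^\infty q_+\le C$. For large $M$ we can therefore
choose a circle of degree $2$ in $G$, with radius $r\in[M,M^2]$ and
$rq(r)\le C/\log M$.

Below, $o_M(1)$ tends to zero as $M\to\infty$, uniformly in $R$ and $\tau$. The
first inequality in \eqref{GL} shows that $|u|=1+o_M(1)$ on this circle. It then
shows that $\int_0^{2\pi}|\partial_\vartheta\varphi-2|^2=o_M(1)$. By Lemma
\ref{glue}(ii),
\[
D(R,\tau)\ge F(Q;B_r(a))-4\pi\log r-C/M\ge D(2M^2,\tau)-o_M(1).
\]
Let $R\to\infty$, which forces $\tau\to0$, and then let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem B]
If $\var\ge h^{11/6}$, then $\Delta\to-\infty$, and $n=0$ by Theorem A(i). If
$\var\le h^{11/6}$, then $h^{-1/6}\le\tau^{-1/5}$, and $\kappa_2\to\gamma_2$ by
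Proposition \ref{g2}. Whenever $\tau\to0$, Proposition \ref{g1} gives
$\kappa_1=\pi\log(h/\var)+\gamma_1+o(1)$. Substitution in \eqref{exp} proves
\eqref{expB}. The right side of \eqref{expB} equals
\[
k\big(\pi\log(1/\var)+\gamma_1\big)+w_n-n\Delta+o(1),
\]
which gives the rule for $n$.

For \eqref{bulk} we vary $\var$, as in \cite{dPF}. Let $\mu_i=\int_{B_i}\eb$ and
fix $\theta\in(\frac12,2)$. Apply Lemma \ref{glue}(ii) to the same map $Q$ on
$B_i$, with $\var^{-2}$ replaced by $\theta\var^{-2}$. If $m_i=2$, then
$\var\le h^{2-o(1)}$, so Proposition \ref{g2} applies. Comparing with
\eqref{slack} and using the two propositions, we get
\[
(\theta-1)\mu_i\ge
\begin{cases}\frac\pi2\log\theta-o(1)&\text{if }m_i=1,\\-o(1)&\text{if }m_i=2.\end{cases}
\]
Letting $\theta\to1$ from both sides gives $\mu_i\to\pi/2$ and $\mu_i\to0$,
respectively. The bulk energy outside the discs tends to zero by \eqref{slack}.
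\end{proof}

\section{Spherical Shells}

Write points of the shell as $(1+z)x$, with $x\in\bS^2$ and $0<z<h$. Let $\mathrm D$
be the connection on $\bR^3=T_x\bS^2\oplus\bR x$ that is the Levi-Civita
connection on the first summand and makes $x$ parallel. Set
\[
\el=s^{-2}\langle|\mathrm DQ|^2+|\partial_zQ|^2\rangle,\qquad
F^0(Q)=\int_{\bS^2}(\el+\eb).
\]
The sets $\cS_0$, $\cP$ and $\Gamma$ now depend on $x$, with $x$ in the role of
$e_3$. They are preserved by $\mathrm D$, and Lemma \ref{avg} holds with $\mathrm D$
in place of the horizontal gradient. Let $F$ denote the energy of the shell.

\begin{lemma}\label{intr}
If one of $F(Q)$ and $F^0(Q)$ is $O(\ell)$, then $F(Q)=F^0(Q)+8\pi+o(1)$.
\end{lemma}

\begin{proof}
In polar coordinates, the radial and bulk terms of $F$ carry the factor
$(1+z)^2=1+O(h)$. The tangential term carries no factor. For a tangent vector
$\xi$,
\[
\partial_\xi Q=\mathrm D_\xi Q+[K_\xi,Q],\qquad K_\xi=\xi\otimes x-x\otimes\xi .
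\]
Since $\int\langle|Q|^2\rangle\le C$, both energies are $O(\ell)$. Split
$Q=Q^++Q^-$ with $Q^+\in\cS_0$ and $Q^-\perp\cS_0$. The commutator exchanges the two
parts, and $\int\langle|Q^-|^2\rangle\le Ch^2\ell$. After an integration by parts
on $\bS^2$, each cross term contains an undifferentiated factor $Q^-$. So the
cross terms are $O(h\ell)$. On $\Gamma$, the sum of $s^{-2}|[K_\xi,Q]|^2$ over an
orthonormal basis equals $2$. By \eqref{poinc}, the integral of this sum for $Q$ is
$8\pi+o(1)$.
\end{proof}

The circles $\Gamma$ form the unit circle bundle of the complex line bundle
$(T\bS^2)^{\otimes2}$, which has curvature $2$ and Euler number $4$. A section $v$
has a degree $m_B$ on the boundary of a small disc, measured in any smooth frame
over that disc. If $v$ is defined outside a family of disjoint discs, the degrees
sum to $k=4$.

For a configuration $(a,m)$ with $\sum m_i=4$, put $\Xi=\sum m_i\log|x-a_i|$, using
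chordal distance. Then $\Delta_{\bS^2}\Xi=2\pi\sum m_i\delta_{a_i}-2$. Hence there
is a unit section $v_{a,m}$ with
$v_{a,m}\times\mathrm Dv_{a,m}=\nabla^\perp\Xi$, unique up to a constant phase.
Define $W$ as before. An integration by parts gives
\begin{equation}\label{Ws}
W(a,m)=-2\pi\log\prod_{i<j}|a_i-a_j|^{m_im_j}+\int_{\bS^2}\Xi .
\end{equation}
The last term equals $8\pi(2\log2-1)$ for every configuration.

\begin{proposition}\label{sph}
The conclusions of Theorems A and B hold for sequences with
$F^0(Q)\le\min F^0+o(1)$. Here $k=4$, $L=0$, $W$ is given by \eqref{Ws}, and
$v_{a,m}$ is taken with a suitable constant phase.
\end{proposition}

\begin{proof}
We follow Section 3 with $\Omega=\Omega'=\bS^2$, using geodesic discs. The
statements about $\partial\Omega$ drop out. There are three other changes.

First, Lemmas \ref{cell} and \ref{glue}, and the core problems, are used only on
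discs of radius $r\le h^{1/2}$ and for maps of energy $O(\ell)$. In normal
coordinates and a radially parallel frame, the metric is Euclidean up to $O(r^2)$
and the connection form is $O(r)$. So $F^0$ on such a disc differs from the flat
energy by $O(r\ell)$. These errors sum to $o(1)$. The corresponding errors on the
boundary circles, and in the extension over discs of degree zero, also sum to
$o(1)$.

Second, in Lemma \ref{coarse} we average over rotations. Let $\zeta$ be a smooth
probability density on $SO(3)$, supported on rotations of angle at most $\lambda$,
with $\zeta\le C\lambda^{-3}$. Set
\[
\tilde Q(x)=\int O^t\bar Q(Ox)O\,\zeta(O)\,dO,\qquad
\tilde e(x)=\int\el(Ox)\,\zeta(O)\,dO .
\]
The distribution of $Ox$ is supported in $B_\lambda(x)$ and has density at most
$C\lambda^{-2}$. Hence $\tilde e\le C\lambda^{-2}\omega$ and
$\int_U\tilde e\le\int_{U^\lambda}\el$. In a radially parallel frame at $x$, the
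conjugation by $O$ differs from the identity by $O(\lambda)$. So \eqref{c1} and
\eqref{c3} hold as before, because $\lambda\ll\mu^{1/2}$. Rotations preserve
$\mathrm D$, and therefore $s^{-2}|\mathrm D\tilde Q|^2\le\tilde e$. On $\cS_0$ the
map $\Pi$ has derivative of norm at most $1+C\mu^{1/2}$ at $\tilde Q$. This gives
\eqref{c2}, with $\tilde e$ in place of $\el*\zeta_\lambda$.

Third, we have $\int_{\partial B}v\times\mathrm Dv=2\pi m_B-2|B|$ and
$|\partial B|\le2\pi r_B$. So \eqref{circ} holds with the factor $1-Cr_B^2$. This
contributes $o(\ell)$ to \eqref{tight} and $O(1)$ to the bound on $d$. It
contributes $O(\rho^2)$ to \eqref{lsc} and to the lower bound on $B_\rho(a_i)$.
None of these errors affects the argument. The function $\psi$ is now found to be
constant. The proof of Theorem B is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{intr}, Proposition \ref{sph} applies to minimizers of $F$. Let $p_n$
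be the maximum of the product in \eqref{Ws} when there are $n$ defects of degree
$1$. Then $w_n=-2\pi\log p_n+\text{const}$. Write $d_{ij}=|a_i-a_j|$.

For $n=2$ we have $p_2=2^4=16$, attained only at antipodal points. For $n=0$ we
have
\[
\sum_{i<j}d_{ij}^2=16-\Big|\sum a_i\Big|^2\le16 .
\]
The inequality of arithmetic and geometric means gives $p_0=(8/3)^3$, attained
only at regular tetrahedra. For $n=1$, let $m_1=2$. From
$|\frac43a_1+a_2+a_3|^2\ge0$ we get
\[
\tfrac43d_{12}^2+\tfrac43d_{13}^2+d_{23}^2\le\tfrac{100}9 .
\]
Apply the same inequality of means to the five numbers $\frac23d_{12}^2$,
$\frac23d_{12}^2$, $\frac23d_{13}^2$, $\frac23d_{13}^2$, $d_{23}^2$. It gives
\[
p_1^2\le\Big(\frac32\Big)^4\Big(\frac{20}9\Big)^5=\frac{200000}{729}
<\frac{221184}{729}=p_0\,p_2 .
\]
Thus $w_1>\frac12(w_0+w_2)$, and $n=1$ never minimizes $w_n-n\Delta_\infty$.
Finally, $w_2-2\Delta<w_0$ exactly when
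\[
\Delta>\pi\log\frac{p_0}{p_2}=\pi\log\frac{32}{27}.
\]
This is the inequality $h^2/\var>\Lambda_*$.
\end{proof}

\end{document}
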